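\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\begin{document}

\title{Optical Fresnel transformations and incompleteness of pure-state
tomography in the multimode entangled case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan and Hu [arXiv:0911.1596] identified the Fresnel-transformed two-mode
entangled projector with a Radon transform of the Wigner operator, and
proposed to recover the state from the resulting tomograms. We show that no
finite family of Fresnel tomograms, however entangling and on any number of
modes, determines all pure states. For arbitrary $n$-mode Fresnel operators
$F_{M_1},\dots,F_{M_k}$ there are orthonormal states $f,g$ with
\begin{equation*}
\langle x|F_{M_j}^{\dagger}|f\rangle\,\langle x|F_{M_j}^{\dagger}|g\rangle=0
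\quad\text{for almost all }x\in\R^n,\qquad j=1,\dots,k,
\end{equation*}
and $f$ can be taken arbitrarily close to any given state. The tomograms
therefore cannot tell a superposition of $f$ and $g$ from the corresponding
mixture. This follows from a general estimate: if two states have
distributions with overlap at most $\varepsilon$ in each of $k$ pairwise
noncommuting quadratures, a change of norm $C_k\varepsilon^{1/4}$ makes all
$k$ overlaps exactly zero. Non-uniqueness for arbitrary finite families was
recently proved for one mode by Fang and Hou. The disjointness obtained here
is stronger even for one mode.
\end{abstract}

\section{Introduction}

In Ref.~\cite{FH2}, extending their single-mode work \cite{FH1}, Fan and Hu
proved that the two-mode Fresnel operator $F_2$ of a ray matrix $(A,B,C,D)$
carries the entangled projector $|\eta\rangle\langle\eta|$ into a Radon
transform of the Wigner operator,
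\begin{equation}
F_2|\eta\rangle\langle\eta|F_2^{\dagger}
=\pi\int d^2\gamma\,d^2\sigma\,
\delta(\eta_2-D\sigma_2+B\gamma_1)\,\delta(\eta_1-D\sigma_1-B\gamma_2)\,
\Delta(\sigma,\gamma). \label{FH}
\end{equation}
They also proposed an inversion formula for the state. The analogue of
Eq.~(\ref{FH}) for the Fresnel operator $F_M$ of any $2n\times2n$ symplectic
matrix $M$ is known \cite{DMMT,dG}. The question that remains is which
families of tomograms $|\langle x|F_M^{\dagger}|\psi\rangle|^2$ can be
inverted. Kiukas and Schultz \cite{KS} settled this for mixed states, for
which no finite family suffices. Their result does not decide the case of pure
states.

For pure states of one mode, Carmeli et al.~\cite{CHST} showed that three
tomograms never suffice. Andreys and Jaming \cite{AJ}, following Janssen
\cite{Ja}, found states with disjoint tomograms at finitely many angles,
provided the cotangents of the angles are rational. Recently Fang and Hou
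\cite{FangHou} proved that no finite set of single-mode quadratures suffices.
Their states have equal tomograms, and their method does not separate
supports. In contrast, two suitably designed observables do determine all pure
states if they need not be quadratures \cite{LOPT}.

By taking product states one extends the theorem of Ref.~\cite{FangHou} to
settings that act on each mode separately. For entangling settings this
argument fails. For example, the single tomogram
$|\langle\eta|\psi\otimes0\rangle|^2$ is the Husimi function of $\psi$, which
determines $\psi$. To our knowledge the general multimode case has been open.

In this paper we shall prove the following. \emph{For every $n\ge1$, all
symplectic matrices $M_1,\dots,M_k$, every unit vector
$\psi\in\HH=L^2(\R^n)$ and every $\tau>0$, there are orthonormal
$f,g\in\HH$ with $\|f-\psi\|<\tau$ and}
\begin{equation}
\langle x|F_{M_j}^{\dagger}|f\rangle\,\langle x|F_{M_j}^{\dagger}|g\rangle=0
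\quad\text{for almost all }x\in\R^n,\qquad j=1,\dots,k. \label{main}
\end{equation}
Hence the tomograms of $\cos\vartheta\,f+e^{i\theta}\sin\vartheta\,g$ do not
depend on $\theta$.

We derive Eq.~(\ref{main}) from a quantitative statement. Let $X_1,\dots,X_k$
be nonzero real linear combinations of the coordinates and momenta, no two of
which commute. Let $p_j^f$ be the density of $X_j$ in the vector $f$, with
total mass $\|f\|^2$, and define the overlap
\begin{equation}
o_j(f,g)=\int\sqrt{p_j^f(x)\,p_j^g(x)}\,dx . \label{ov}
\end{equation}
\emph{If $\|f\|,\|g\|\le1$ and $o_j(f,g)\le\varepsilon$ for all $j$, there
are $f_*,g_*\in\HH$ with}
\begin{equation}
o_j(f_*,g_*)=0\quad(j=1,\dots,k),\qquad
\|f_*-f\|+\|g_*-g\|\le C_k\,\varepsilon^{1/4}, \label{stab}
\end{equation}
\emph{where $C_k$ depends on $k$ only, not on $n$ or on the quadratures.}

As in Ref.~\cite{FangHou}, we add a summable series of corrections placed far
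away in phase space. The correction used there is perpendicular to a scalar
wave function in the complex plane, so it can only increase the modulus and
cannot create zeros. Ours is different. It uses two classical devices:
oscillating multipliers of mean one, as in Men'shov-type correction arguments
(see, e.g., \cite{NO}), and the alternating cubes, or switching components, of
discrete tomography \cite{HK}. The main new step is a random-phase pairing
that makes these two devices compatible.

The plan is the following. Section 2 recalls the multimode Fresnel operator
and lists the properties of the overlap. Section 3 introduces an auxiliary
representation on finite groups, in which we prove Eq.~(\ref{stab}) in section
4. Section 5 derives Eq.~(\ref{main}) and extends it to other measurements.
Section 6 discusses the inverse Radon transformation. The pairing is
constructed in the Appendix.

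\section{Multimode Fresnel operator and quadrature overlap}

For $v\in\R^{2n}$ put $X(v)=v\cdot(Q_1,\dots,Q_n,P_1,\dots,P_n)$ and
$W(v)=e^{iX(v)}$. Define the symplectic form by $[X(u),X(v)]=i\omega(u,v)$.
Then
\begin{equation}
W(u)W(v)=e^{-i\omega(u,v)}W(v)W(u),\qquad
W(v)^{\dagger}X(u)W(v)=X(u)+\omega(v,u). \label{weyl}
\end{equation}
The Fresnel (metaplectic) operator of a symplectic matrix $M$ is the unitary,
unique up to a phase, with $F_MX(v)F_M^{\dagger}=X(Mv)$ \cite{Fo}. Write
$Q_a=X(e_a)$, and normalize the Wigner operator by
$W(v)=\int e^{iv\cdot z}\Delta(z)\,d^{2n}z$. The known general form of
Eq.~(\ref{FH}) is
\begin{equation}
F_M|x\rangle\langle x|F_M^{\dagger}
=\int d^{2n}z\,\prod_{a=1}^n\delta\big(x_a-(Me_a)\cdot z\big)\,\Delta(z),
\label{radon}
\end{equation}
since both sides, integrated against $e^{it\cdot x}$, give $W(\sum_at_aMe_a)$.
The tomogram is thus the joint distribution of the quadratures $X(v)$ with $v$
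in the Lagrangian plane $L_M=\mathrm{span}(Me_1,\dots,Me_n)$.

Until the end of section 4 we fix $X_j=X(v_j)$, with $v_j\neq0$ and
$\omega(v_i,v_j)\ne0$ for $i\neq j$. For each $j$ some Fresnel operator turns
$X_j$ into $Q_1$. A vector $f$ then becomes a function $f(x)$ on $\R$ with
values in $\mathcal K=L^2(\R^{n-1})$ (in $\mathbb C$ if $n=1$), and
\begin{equation}
o_j(f,g)=\int\|f(x)\|\,\|g(x)\|\,dx .
\end{equation}
So $o_j$ is a seminorm in each argument. By Eq.~(\ref{weyl}) it is unchanged
when the same $W(v)$ acts on both arguments. The Cauchy--Schwarz inequality
gives
\begin{equation}
|o_j(f,g)-o_j(f',g')|\le\|f-f'\|\,\|g\|+\|f'\|\,\|g-g'\| . \label{lip}
\end{equation}
We shall also use that, for $a,b\in L^2(\R)$,
\begin{equation}
\int|a(x)\,b(x-t)|\,dx\to0\qquad(|t|\to\infty), \label{far}
\end{equation}
as one sees by approximating $a$ and $b$ by compactly supported functions.

Finally, let $\mathcal D_j|a\rangle\langle b|$ be the function
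$x\mapsto|a(x)\rangle\langle b(x)|$, whose values are operators on
$\mathcal K$. By the singular value decomposition, $\mathcal D_j$ extends
linearly to all trace-class operators $T$, with
\begin{equation}
\|\mathcal D_jT\|:=\int\|(\mathcal D_jT)(x)\|_1\,dx\le\|T\|_1 . \label{diag}
\end{equation}

\section{Overlap in a finite-group representation}

Let $Y_1,\dots,Y_k$ be finite abelian groups, and call the coordinates of
$Y_j$ coordinates of type $j$. For a function
$\Phi:Y_1\times\dots\times Y_k\to\HH$ put $\|\Phi\|^2=\E\|\Phi(y)\|^2$, where
$\E$ is the uniform average. Vectors of $\HH$ are regarded as constant
functions. Given $j$, expand $\Phi=\sum_\nu\nu\,\Phi_\nu$ in the characters
$\nu$ of $\prod_{i\ne j}Y_i$, so that each $\Phi_\nu$ is a function on $Y_j$.
Define
\begin{equation}
O_j(\Phi,\Psi)=\sum_\nu\E_{y_j}\,o_j\big(\Phi_\nu(y_j),\Psi_\nu(y_j)\big).
\label{O}
\end{equation}
By Parseval's identity $O_j$ also obeys Eq.~(\ref{lip}). It does not change
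when unused coordinates are adjoined.

We now show that this representation can be simulated inside $\HH$.
\emph{For all $\Phi,\Psi$, all $f,g\in\HH$ and all $\tau>0$, there are
$f',g'\in\HH$ such that, for every $j$,}
\begin{equation}
\|f'-f\|\le\|\Phi-f\|+\tau,\qquad\|g'-g\|\le\|\Psi-g\|+\tau,\qquad
o_j(f',g')\le O_j(\Phi,\Psi)+\tau . \label{real}
\end{equation}

First replace each cyclic factor $\Z_N$ by a circle, through the map
$t\mapsto\lfloor Nt/2\pi\rfloor$. The character of $\Z_N$ with label $l$
becomes a function of norm one that is multiplied by $e^{2\pi il/N}$ under
$t\mapsto t+2\pi/N$. Its frequencies therefore lie in $l+N\Z$, and different
characters have disjoint spectra. Each pair $(\Phi_\nu,\Psi_\nu)$ in
Eq.~(\ref{O}) is thus replaced by a family of pairs $(c\,\Phi_\nu,c\,\Psi_\nu)$
with $\sum|c|^2=1$. So the norms and all the $O_j$ are unchanged. By
Eq.~(\ref{lip}) we may now assume that $\Phi$ and $\Psi$ are trigonometric
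polynomials,
\begin{equation}
\Phi=\sum_me^{im\cdot t}a_m,\qquad\Psi=\sum_me^{im\cdot t}b_m,\qquad
m=(m_1,\dots,m_k),\quad m_j\in\Z^{N_j},
\end{equation}
where $N_j$ is the number of circles of type $j$.

Write $m^{(j)}=(m_i)_{i\ne j}$. Choose $\alpha_j\in\R^{N_j}$ such that, for
all integer vectors $m$ and all $j$,
\begin{align}
\textstyle\sum_i(m_i\cdot\alpha_i)\,v_i&\ne0\qquad\text{if }m\ne0,\label{g1}\\
\textstyle\sum_{i\ne j}(m_i\cdot\alpha_i)\,\omega(v_i,v_j)&\ne0
\qquad\text{if }m^{(j)}\ne0. \label{g2}
\end{align}
This excludes only countably many proper subspaces. Equation~(\ref{g2}) is the
one place in the proof of Eq.~(\ref{stab}) where noncommutativity is used. Put
\begin{equation}
U_m=e^{i\lambda(m_1\cdot\alpha_1)X_1}\cdots e^{i\lambda(m_k\cdot\alpha_k)X_k},
\qquad f_\lambda=\sum_mU_ma_m,\qquad g_\lambda=\sum_mU_mb_m,
\end{equation}
and let $\lambda\to\infty$. For $m\neq m'$, Eq.~(\ref{g1}) and the
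Riemann--Lebesgue lemma show that $U_m^{\dagger}U_{m'}\to0$ weakly. Since
$U_0=1$, we get $\|f_\lambda-f\|\to\|\Phi-f\|$ and
$\|g_\lambda-g\|\to\|\Psi-g\|$.

Now fix $j$ and write $\nu=m^{(j)}$. Moving the $j$th factor of $U_m$ to the
right by Eq.~(\ref{weyl}) gives
\begin{equation}
U_m=V_\nu\,e^{i(m_j\cdot\alpha_j)(\lambda X_j+\theta_\nu)} .
\end{equation}
Here $V_\nu$ is the product of the other factors, and the real number
$\theta_\nu$ depends only on $\nu$ and $\lambda$. Hence
$f_\lambda=\sum_\nu V_\nu f_\nu$ and $g_\lambda=\sum_\nu V_\nu g_\nu$, where
\begin{equation}
f_\nu(x)=\Phi_\nu\big((\lambda x+\theta_\nu)\alpha_j\big)(x)
\end{equation}
and likewise for $g_\nu$. By subadditivity,
\begin{equation}
o_j(f_\lambda,g_\lambda)\le\sum_\nu o_j(f_\nu,g_\nu)
+\sum_{\nu\ne\nu'}o_j(V_\nu f_\nu,V_{\nu'}g_{\nu'}).
\end{equation}
The functions $\|f_\nu(x)\|$ and $\|g_\nu(x)\|$ are bounded by the fixed $L^2$
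function $\sum_m(\|a_m(x)\|+\|b_m(x)\|)$. By Eq.~(\ref{g2}), the shifts of
$X_j$ caused by $V_\nu$ and $V_{\nu'}$ differ by a fixed nonzero multiple of
$\lambda$. So the second sum tends to zero by Eq.~(\ref{far}).

A term of the first sum equals
$\int h(x,(\lambda x+\theta_\nu)\alpha_j)\,dx$, where
$h(x,t)=\|\Phi_\nu(t)(x)\|\,\|\Psi_\nu(t)(x)\|$ belongs to
$L^1(\R;C(\mathbb T^{N_j}))$. Approximate $h$ in this space by finite sums
$\sum_lh_l(x)e^{il\cdot t}$. For $l\neq0$ we have $l\cdot\alpha_j\neq0$ by
Eq.~(\ref{g1}), so the corresponding integral tends to zero, uniformly in
$\theta_\nu$. The first sum therefore tends to $O_j(\Phi,\Psi)$. Taking
$\lambda$ large proves Eq.~(\ref{real}).

\section{Nearly disjoint states as perturbations of disjoint states}

Suppose that $\|f\|,\|g\|\le2$ and $o_j(f,g)\le\varepsilon$ for all $j$, with
$0<\varepsilon\le1$. Let $0<\tau\le1$. We construct functions $\Phi,\Psi$ with
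\begin{equation}
\|\Phi-f\|+\|\Psi-g\|\le C\varepsilon^{1/4},\qquad
O_j(\Phi,\Psi)\le C\sqrt\tau\quad(j=1,\dots,k). \label{goal}
\end{equation}
In this section $C$ denotes constants that depend only on $k$.

\emph{A small operator with the same diagonals.} Let $T=|f\rangle\langle g|$.
Let $\mathcal M_j$ multiply the kernel of an operator in the $X_j$
representation by $(1-|x-x'|/h)_+$. This function is the Fourier transform of
the Fej\'er probability measure $\mathsf m_h$, so
\begin{equation}
\mathcal M_jT=\int e^{itX_j}Te^{-itX_j}\,d\mathsf m_h(t)
=\frac1h\int 1_{[u,u+h]}(X_j)\,T\,1_{[u,u+h]}(X_j)\,du . \label{M}
\end{equation}
By the first form, the $\mathcal M_j$ are contractions in trace norm, they
commute with one another, and $\mathcal D_j\mathcal M_j=\mathcal D_j$. By the
second form, $\|\mathcal M_jT\|_1$ is at most the integral (\ref{ov}) with
both densities averaged over intervals of length $h$. These averages converge
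in $L^1$ as $h\to0$. So we can fix $h$ with
$\|\mathcal M_jT\|_1\le2\varepsilon$ for all $j$. The operator
\begin{equation}
S=T-\prod_j(1-\mathcal M_j)\,T
=\sum_j\prod_{i<j}(1-\mathcal M_i)\,\mathcal M_jT
\end{equation}
then satisfies $\mathcal D_jS=\mathcal D_jT$ for all $j$, and
$\|S\|_1\le2^{k+1}\varepsilon$. Truncating its singular value decomposition
and using Eq.~(\ref{diag}), we obtain finitely many vectors $a_s,b_s$ with
\begin{equation}
\sum_s\|a_s\|^2=\sum_s\|b_s\|^2\le2^{k+1}\varepsilon,\qquad
\Big\|\mathcal D_j\Big(T-\sum_s|a_s\rangle\langle b_s|\Big)\Big\|\le\tau .
\label{ab}
\end{equation}

\emph{The first correction.} For a cube root of unity $u$ put
\begin{equation}
\Theta_+(u)=1+u+u^2,\qquad\Theta_-(u)=1-u,\qquad\text{so that}\quad
\Theta_+(u)\,\Theta_-(u)=0 . \label{theta}
\end{equation}
For each $j$ and $s$ take a coordinate $y_{js}\in\Z_3$ of type $j$, and write
$u_{js}=e^{2\pi iy_{js}/3}$. The coordinates of type $j$ form a group $Y_j^0$.
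Define
\begin{equation}
\Phi^0=f+\sum_sa_s\Big[\prod_l\Theta_+(u_{ls})-1\Big],\qquad
\Psi^0=g+\sum_sb_s\Big[\prod_l\Theta_-(u_{ls})-1\Big].
\end{equation}
Terms with different $s$ are orthogonal, so
$\|\Phi^0-f\|^2+\|\Psi^0-g\|^2\le C\varepsilon$.

Consider $O_j(\Phi^0,\Psi^0)$. A character $\nu\ne1$ occurs for at most one
$s$. Then $\Phi^0_\nu$ and $\Psi^0_\nu$ are multiples of $a_s\Theta_+(u_{js})$
and $b_s\Theta_-(u_{js})$, and they contribute zero by Eq.~(\ref{theta}). Only
$\nu=1$ remains, with the coefficients
\begin{equation}
\varphi_j=f+\sum_sa_s(u_{js}+u_{js}^2),\qquad\psi_j=g-\sum_sb_su_{js}.
\end{equation}
Since $\E|\varphi_j\rangle\langle\psi_j|=T-\sum_s|a_s\rangle\langle b_s|$,
Eq.~(\ref{ab}) gives
\begin{equation}
\big\|\mathcal D_j\,\E|\varphi_j\rangle\langle\psi_j|\big\|\le\tau .
\label{zs}
\end{equation}

Let $\Pi_j$ be the spectral projection of $X_j$ on the set
$\{p_j^f\ge p_j^g\}$. Then
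\[
\|\Pi_j^\perp f\|^2+\|\Pi_jg\|^2=\int\min(p_j^f,p_j^g)\,dx\le\varepsilon .
\]
Choose $q>0$ such that $q^2+1$ is a power of $3$ and
$\varepsilon^{-1/2}\le q^2\le4\varepsilon^{-1/2}$. By Eq.~(\ref{ab}),
\begin{equation}
\kappa_j:=q^2\big(\|\Pi_j^\perp\varphi_j\|^2+\|\Pi_j\psi_j\|^2\big)
+q^{-2}\big(\|\varphi_j\|^2+\|\psi_j\|^2\big)\le C\sqrt\varepsilon .
\label{kappa}
\end{equation}

\emph{The second correction.} The Appendix derives the following from
Eq.~(\ref{zs}). For each $j$ there are a finite abelian group $Y_j'$ and a
finite index set $\mathcal I_j$. For each $\mu\in\mathcal I_j$ there are
vectors $c_\mu,d_\mu\in\HH$ and scalar functions $\chi_\mu,u_\mu$ on
$Y_j^0\times Y_j'$, with $u_\mu^3=1$, such that:
\begin{itemize}
\item[(P1)] the functions $\chi_\mu$, $\chi_\mu u_\mu$, $\chi_\mu u_\mu^2$
$(\mu\in\mathcal I_j)$ are unimodular multiples of pairwise distinct
characters, all nontrivial on $Y_j'$;
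\item[(P2)] $\sum_{\mu\in\mathcal I_j}(\|c_\mu\|^2+\|d_\mu\|^2)\le\kappa_j$;
\item[(P3)] the two functions
\begin{equation}
\varphi_j+\sum_{\mu\in\mathcal I_j}c_\mu\chi_\mu(1+u_\mu),\qquad
\psi_j+\sum_{\mu\in\mathcal I_j}d_\mu\chi_\mu(1-u_\mu) \label{axis}
\end{equation}
lie within $3\sqrt\tau$ in norm of functions $\varphi^\sharp,\psi^\sharp$ that
satisfy $o_j(\varphi^\sharp,\psi^\sharp)=0$ at every point of
$Y_j^0\times Y_j'$.
\end{itemize}
Adjoin $Y_i'$ to the coordinates of type $i$. For $\mu\in\mathcal I_i$ set
$u_{i\mu}=u_\mu$. For each $l\ne i$ adjoin one further coordinate
$y_{l\mu}\in\Z_3$ of type $l$, and set $u_{l\mu}=e^{2\pi iy_{l\mu}/3}$. Define
\begin{align}
\Phi&=\Phi^0+\sum_i\sum_{\mu\in\mathcal I_i}c_\mu\chi_\mu
\Big[\prod_{l=1}^k\Theta_+(u_{l\mu})-u_\mu^2\Big],\notag\\
\Psi&=\Psi^0+\sum_i\sum_{\mu\in\mathcal I_i}d_\mu\chi_\mu
\prod_{l=1}^k\Theta_-(u_{l\mu}). \label{final}
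\end{align}
By (P1), terms with different $\mu$ have disjoint Fourier spectra, and their
scalar factors have squared norm at most $3^k$. So (P2) and Eq.~(\ref{kappa})
give the first inequality in Eq.~(\ref{goal}).

To compute $O_j(\Phi,\Psi)$ we sort the characters $\nu$ of the types other
than $j$ into four classes.
\begin{enumerate}
\item Suppose $\nu$ is nontrivial on some $Y_i'$ with $i\ne j$. Only terms
with $\mu\in\mathcal I_i$ can contribute. By (P1), $\nu$ selects at most one
$\mu$ and one of the three functions $\chi_\mu,\chi_\mu u_\mu,\chi_\mu u_\mu^2$.
For the third function, $\Psi_\nu=0$. For the first two, $\Phi_\nu$ and
$\Psi_\nu$ are multiples of $c_\mu\Theta_+(u_{j\mu})$ and
$d_\mu\Theta_-(u_{j\mu})$.
\item Suppose $\nu$ is trivial on all these $Y_i'$ but depends on some
$y_{l\mu}$. Only the term with this $\mu$ can contribute, and only if
$\mu\in\mathcal I_j$. Then $\Phi_\nu$ and $\Psi_\nu$ are multiples of
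$c_\mu\chi_\mu\Theta_+(u_\mu)$ and $d_\mu\chi_\mu\Theta_-(u_\mu)$.
\item Suppose $\nu\ne1$ depends only on the groups $Y_i^0$. Then
$\Phi_\nu=\Phi^0_\nu$ and $\Psi_\nu=\Psi^0_\nu$.
\item Suppose $\nu=1$. Then $\Phi_\nu$ and $\Psi_\nu$ are the functions
(\ref{axis}).
\end{enumerate}
The first three classes contribute zero by Eq.~(\ref{theta}). The fourth
contributes at most $C\sqrt\tau$ by (P3) and Eq.~(\ref{lip}). This proves
Eq.~(\ref{goal}).

\emph{Iteration.} Combine Eqs.~(\ref{goal}) and (\ref{real}) with $\tau$
sufficiently small. We obtain a constant $C_k'$ and vectors $f',g'\in\HH$ with
\begin{equation}
\|f'-f\|+\|g'-g\|\le C_k'\,\varepsilon^{1/4},\qquad
o_j(f',g')\le\varepsilon/16\quad(j=1,\dots,k). \label{step}
\end{equation}
Now let $\|f\|,\|g\|\le1$ and put $C_k=2C_k'$. Since $o_j(f,g)\le1$, we may
assume $0<\varepsilon\le1$. If $C_k\varepsilon^{1/4}>1$, take $f_*=f$ and
$g_*=0$. Otherwise apply Eq.~(\ref{step}) repeatedly, with
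$\varepsilon,\varepsilon/16,\varepsilon/16^2,\dots$. The changes add up to at
most $C_k\varepsilon^{1/4}\le1$, so all norms stay at most $2$ and the
iterates converge. By Eq.~(\ref{lip}) every overlap of the limits is zero.
This completes the proof of Eq.~(\ref{stab}).

\section{In the tomographic representation}

We turn to Eq.~(\ref{main}). Settings with the same plane $L_M$ have the same
tomogram up to a linear change of variables. So we may assume that the planes
$L_j=L_{M_j}$ are distinct. A Lagrangian plane equals its own symplectic
complement. Hence, for $i\ne j$, $\omega(v_i,v_j)$ is a nonzero polynomial on
$L_1\times\dots\times L_k$. We can therefore choose nonzero $v_j\in L_j$ such
that no two of the $X_j=X(v_j)$ commute. The planes are allowed to intersect.

Choose $v$ with $\omega(v,v_j)\neq0$ for all $j$. By Eq.~(\ref{far}),
$o_j(\psi,W(\lambda v)\psi)\to0$ as $\lambda\to\infty$. Apply
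Eq.~(\ref{stab}) to this pair with $\lambda$ large, and normalize the
resulting vectors. We get unit vectors $f,g$ with $\|f-\psi\|<\tau$, and Borel
sets $E_j\subset\R$ with
\begin{equation}
1_{E_j}(X_j)f=f,\qquad1_{E_j}(X_j)g=0 . \label{sep}
\end{equation}
In particular $f\perp g$. Since $v_j\in L_j$, we have
$F_{M_j}^{\dagger}X_jF_{M_j}=t_j\cdot Q$ for some $t_j\in\R^n$. So
$F_{M_j}^{\dagger}f$ vanishes outside $\{x:t_j\cdot x\in E_j\}$, and
$F_{M_j}^{\dagger}g$ vanishes inside it. We have thus proved
Eq.~(\ref{main}), our main conclusion.

Equation~(\ref{sep}) says more. If a bounded operator $G$ commutes with the
spectral projections of some $X_j$, then $\langle g|G|f\rangle=0$. For
$\psi_\theta=\cos\vartheta\,f+e^{i\theta}\sin\vartheta\,g$ it follows that
\begin{equation}
\langle\psi_\theta|G|\psi_\theta\rangle
=\cos^2\vartheta\,\langle f|G|f\rangle+\sin^2\vartheta\,\langle g|G|g\rangle .
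\label{mix}
\end{equation}
So $\theta$ stays invisible if one measures $X_j$ and then performs an
arbitrary measurement, Gaussian or not, on the remaining $n-1$ modes.

This applies to general Gaussian measurements. For such a measurement the
Fourier transform of the outcome distribution in a state $\varrho$ is
$\mathrm{Tr}[\varrho W(Kt)]$ times a fixed nonvanishing Gaussian function of
$t$, where $K$ is a linear map into $\R^{2n}$ \cite{KS}. Let $V$ be the range
of $K$ and $V^\omega$ its symplectic complement. If $V=\R^{2n}$, the
measurement alone determines every state. Suppose instead that $k$ such
measurements satisfy
\begin{equation}
V_j\ne\R^{2n},\qquad V_i^\omega\not\subset V_j\quad(i\ne j). \label{gen}
\end{equation}
Then $\omega$ does not vanish identically on $V_i^\omega\times V_j^\omega$. We
may repeat the argument above with $v_j\in V_j^\omega$, and Eq.~(\ref{mix})
holds for $G=W(v)$ whenever $v\in V_j$. For prescribed dimensions below $2n$,
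condition (\ref{gen}) fails only on a proper algebraic set of subspaces.
Therefore \emph{a generic finite family of Gaussian measurements determines
all pure states only if one of its members already determines all states.}

As an example of Eq.~(\ref{stab}), take $|v_j|=1$ and two coherent states
whose mean values of each $X_j$ differ by at least $d$. Their overlaps are at
most $e^{-d^2/4}$. So the two branches of a Schr\"odinger cat state can be
moved by at most $C_ke^{-d^2/16}$ in such a way that their relative phase
disappears exactly from all $k$ tomograms.

\section{Inverse Radon transformation}

We finally ask when Eq.~(\ref{radon}) can be inverted. The family in
Eq.~(\ref{FH}) does not suffice, although it is a continuum. For
$|\eta\rangle_{s,r}=F_2|\eta\rangle$, Eq.~(23) of Ref.~\cite{FH2} gives
\begin{equation}
\langle10|\eta\rangle_{s,r}=\frac{\eta}{D+iB}\,\langle00|\eta\rangle_{s,r},
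\qquad
\langle01|\eta\rangle_{s,r}=-\frac{\eta^*}{D+iB}\,\langle00|\eta\rangle_{s,r}.
\end{equation}
The number states $|10\rangle$ and $|01\rangle$ thus have equal tomograms for
every $(A,B,C,D)$. In the $|\eta\rangle$ representation they are the two
opposite vortices used by Pineau, Ramos and Taylor \cite{PRT}. The inversion
formula (50) of Ref.~\cite{FH2} therefore cannot hold for all states. It
integrates over two independent angles, whereas the settings supply only equal
angles.

That example rests on a symmetry, which other entangling settings break.
Equation~(\ref{main}) shows that no finite choice of settings is a remedy.
With $\vartheta=\pi/4$ and $\theta=0,\pi$ it gives two orthogonal states with
equal tomograms. With $\vartheta$ small it gives a circle of distinct states
with equal tomograms in any neighborhood of any pure state, so there is not
even a local inverse.

On the other hand, take a dense sequence in $\R^{2n}$ and a Lagrangian plane
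through each of its vectors. These tomograms give the continuous function
$\mathrm{Tr}[\varrho W(v)]$ on a dense set, and so they determine $\varrho$
\cite{KS}. For every $n$, the least number of Fresnel settings that determines
all pure states is thus countably infinite.

\bigskip

To sum up, for any number of modes and any finite family of Fresnel settings
there are two states whose tomograms are all disjoint. For pairwise
noncommuting quadratures, every nearly disjoint pair is close to a disjoint
one. As in Ref.~\cite{FangHou}, the construction gives no bound on the energy
of the states. We do not claim that the exponent $1/4$ is optimal, and we have
not proved Eq.~(\ref{stab}) when some of the $X_j$ commute. This last
restriction does not affect Eq.~(\ref{main}), but it is the reason for the
second condition in Eq.~(\ref{gen}).

\bigskip
\noindent\textbf{APPENDIX}
\medskip

Here we prove (P1)--(P3). We drop the index $j$, and write $Y=Y_j^0$,
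$\Pi=1_E(X)$, $1_I=1_I(X)$ and $Z=\E|\varphi\rangle\langle\psi|$.

\emph{Cells and multipliers.} There is a finite partition $\mathcal C$ of $\R$
into Borel sets, each contained in $E$ or in its complement, with
\begin{equation}
\sum_{I\in\mathcal C}\|1_IZ1_I\|_1\le2\tau . \tag{A1}
\end{equation}
Indeed, suppose first that all $\varphi(y),\psi(y)$ are simple functions of
$x$. For any partition on whose cells they are constant, the sum in (A1)
equals $\|\mathcal DZ\|$. Both quantities are $1$-Lipschitz in $Z$ for the
trace norm. So (A1) follows from Eq.~(\ref{zs}) by approximation.

Put
\begin{equation}
\alpha(y)=(q\,\Pi^\perp-q^{-1}\Pi)\,\varphi(y),\qquad
\beta(y)=(q\,\Pi-q^{-1}\Pi^\perp)\,\psi(y). \tag{A2}
\end{equation}
Then $\|\alpha\|^2+\|\beta\|^2\le\kappa$, and
$1_I\,\E|\alpha\rangle\langle\beta|\,1_I=-1_IZ1_I$ for each cell $I$.

Let $\Gamma$ be the power of $\Z_3$ that has $q^2+1$ elements, and let
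\begin{equation}
\rho(t)=q^{-1}\sum_{\gamma\ne1}\gamma(t), \tag{A3}
\end{equation}
where $\gamma$ runs over the nontrivial characters of $\Gamma$. This function
equals $q$ at $t=0$ and $-1/q$ elsewhere. For these two values the pair
$(\varphi+\rho\alpha,\ \psi+\rho\beta)$ equals, respectively,
\begin{equation}
(1+q^2)\,(\Pi^\perp\varphi,\ \Pi\psi)\qquad\text{and}\qquad
(1+q^{-2})\,(\Pi\varphi,\ \Pi^\perp\psi). \tag{A4}
\end{equation}
Both pairs have overlap zero.

\emph{A reflection.} Define operators
$\mathsf A,\mathsf B:\mathbb C^{\mathcal C\times Y}\to\HH$ by
\begin{equation}
\mathsf A\xi=|Y|^{-1/2}\sum_{I,y}\xi_{I,y}\,1_I\alpha(y),\qquad
\mathsf B\xi=|Y|^{-1/2}\sum_{I,y}\xi_{I,y}\,1_I\beta(y). \tag{A5}
\end{equation}
Their Hilbert--Schmidt norms are $\|\alpha\|$ and $\|\beta\|$. By (A1),
$\|\mathsf A\mathsf B^{\dagger}\|_1\le2\tau$. Put
$a=\mathsf A^{\dagger}\mathsf A$ and $b=\mathsf B^{\dagger}\mathsf B$, and let
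$\Lambda$ project on the positive spectral subspace of $a-b$. The
Powers--St\o rmer inequality $\|\sqrt a-\sqrt b\|_2^2\le\|a-b\|_1$ \cite{PS}
and the polar decompositions of $\mathsf A,\mathsf B$ give
\begin{equation}
\|\mathsf A\Lambda^\perp\|_2^2+\|\mathsf B\Lambda\|_2^2
=\tfrac12\big(\mathrm{Tr}\,a+\mathrm{Tr}\,b-\|a-b\|_1\big)
\le\mathrm{Tr}\big(\sqrt a\sqrt b\big)
\le\|\mathsf A\mathsf B^{\dagger}\|_1\le2\tau . \tag{A6}
\end{equation}
So the unitary $\mathsf R=\Lambda-\Lambda^\perp$ nearly fixes $\mathsf A$ and
nearly reverses the sign of $\mathsf B$.

\emph{Random phases.} Let $\mathcal N$ be a power of $\Z_3$ with $N$ elements,
where $N$ will be large. Put
\begin{equation}
\mathcal W=\Gamma^{\mathcal C\times Y\times\mathcal N},\qquad
Y'=\mathcal N\times\mathcal W\times\Z_2\times\Gamma^{\mathcal W\times\Z_2},
\tag{A7}
\end{equation}
and denote the points of $Y'$ by $(z,w,e,t)$. Define
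\begin{equation}
\begin{aligned}
\varphi^\sharp&=\varphi(y)+\sum_I\rho(t_{w,e}-w_{I,y,z})\,1_I\alpha(y),\\
\psi^\sharp&=\psi(y)+\sum_I\rho(t_{w,e}-w_{I,y,z})\,1_I\beta(y).
\end{aligned}\tag{A8}
\end{equation}
Applying (A4) on each cell shows that $o(\varphi^\sharp,\psi^\sharp)=0$ at
every point of $Y\times Y'$.

Next we expand (A8) in characters. Let $\theta=(\nu_1,\nu_2,\nu_3,\gamma)$ run
over the characters of $Y\times\mathcal N$, $\mathcal W$, $\Z_2$ and $\Gamma$,
with $\gamma\ne1$. For $w'\in\mathcal W$ and $e'\in\Z_2$ put
\begin{align}
\chi_{\theta,w',e'}&=\nu_1(y,z)\,\nu_2(w-w')\,\nu_3(e)\,\gamma(t_{w',e'}),
\tag{A9}\\
\xi(\theta,w',e')_{I,y}&=\nu_3(e')\,N^{-1/2}\sum_{z\in\mathcal N}
\overline{\nu_1(y,z)\,\gamma(w'_{I,y,z})}. \tag{A10}
\end{align}
The number of triples $(\theta,w',e')$ is $J=4q^2|\mathcal W|^2|Y|N$. Split
(A8) according to the value $(w',e')$ of $(w,e)$, using
\[
1_{(w,e)=(w',e')}=(2|\mathcal W|)^{-1}\sum_{\nu_2,\nu_3}
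\nu_2(w-w')\,\nu_3(e)\,\nu_3(e').
\]
Inserting (A3) and expanding in $(y,z)$, we find
\begin{equation}
\begin{aligned}
\varphi^\sharp-\varphi&=J^{-1/2}\sum_{\theta,w',e'}
\chi_{\theta,w',e'}\,\mathsf A\xi(\theta,w',e'),\\
\psi^\sharp-\psi&=J^{-1/2}\sum_{\theta,w',e'}
\chi_{\theta,w',e'}\,\mathsf B\xi(\theta,w',e').
\end{aligned}\tag{A11}
\end{equation}

\emph{Pairing.} Fix $\theta$ and $e'$, and let $w'$ be uniformly distributed.
Apart from the common sign $\nu_3(e')$, the components of (A10) are
independent, and each is $N^{-1/2}$ times a sum of $N$ independent uniform
cube roots of unity. Up to that sign, their joint law does not depend on
$\theta$ or $e'$, and $\E\,\xi\xi^{\dagger}=1$.

A uniform cube root of unity and its square both have mean zero. By the
central limit theorem, $\xi$ therefore converges in law as $N\to\infty$ to the
standard complex Gaussian vector of the fixed space
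$\mathbb C^{\mathcal C\times Y}$. This Gaussian law is invariant under
$\mathsf R$ and under a change of sign. Weak convergence together with
convergence of second moments implies convergence in the quadratic Wasserstein
distance \cite{Vi}. Hence the distance between the laws of
$\mathsf R\xi(\theta,\cdot,0)$ and $\xi(\theta,\cdot,1)$ tends to zero,
uniformly in $\theta$.

Each of these laws consists of $|\mathcal W|$ atoms of equal weight, counted
with repetition. By Birkhoff's theorem an optimal coupling between them is
given by a permutation \cite{Vi}. So for $N$ large there are permutations
$\pi_\theta$ of $\mathcal W$ with
\begin{equation}
\kappa\;\E_{w'}\big\|\xi(\theta,\pi_\theta w',1)
-\mathsf R\,\xi(\theta,w',0)\big\|^2\le\tau . \tag{A12}
\end{equation}
For $\mu=(\theta,w')$ write $\xi_\mu=\xi(\theta,w',0)$ and
$\xi_\mu'=\xi(\theta,\pi_\theta w',1)$, and set
\begin{equation}
\chi_\mu=\chi_{\theta,w',0},\qquad
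u_\mu=\chi_{\theta,\pi_\theta w',1}/\chi_\mu,\qquad
c_\mu=J^{-1/2}\mathsf A\xi_\mu,\qquad d_\mu=J^{-1/2}\mathsf B\xi_\mu .
\tag{A13}
\end{equation}

It remains to check the three properties. We have
\[
u_\mu=\nu_2(w'-\pi_\theta w')\,\gamma(t_{\pi_\theta w',1})\,
\overline{\gamma(t_{w',0})},
\]
so $u_\mu^3=1$. The functions $\chi_\mu$ and $\chi_\mu u_\mu$ run exactly once
through the list (A9), and each depends on exactly one component of $t$. The
function $\chi_\mu u_\mu^2$ is a unimodular multiple of
$\nu_1\nu_2\nu_3\,\overline{\gamma(t_{w',0})\,\gamma(t_{\pi_\theta w',1})}$.
It depends on two components of $t$, and it determines $\mu$. This proves
(P1).

There are $J/2$ indices $\mu$, and $\E\,\xi\xi^{\dagger}=1$. Hence
$\sum_\mu(\|c_\mu\|^2+\|d_\mu\|^2)=\frac12(\|\alpha\|^2+\|\beta\|^2)$, which
proves (P2).

Finally, by (A11), the functions (\ref{axis}) differ from $\varphi^\sharp$ and
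$\psi^\sharp$ only in the coefficients of the $\chi_\mu u_\mu$. The
differences are $J^{-1/2}$ times
\begin{equation}
\begin{aligned}
\mathsf A(\xi_\mu'-\xi_\mu)
&=\mathsf A(\xi_\mu'-\mathsf R\xi_\mu)-2\mathsf A\Lambda^\perp\xi_\mu,\\
\mathsf B(\xi_\mu'+\xi_\mu)
&=\mathsf B(\xi_\mu'-\mathsf R\xi_\mu)+2\mathsf B\Lambda\xi_\mu .
\end{aligned}\tag{A14}
\end{equation}
By (A12) and (A6), the two squared distances add up to at most
$\frac12(2\tau+8\cdot2\tau)=9\tau$. This proves (P3).

\end{document}
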